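\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\conn}{\mathrm{conn}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Radical Characterization of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $A'$ be square-free abelian varieties over a number field $K$, and suppose that $A$ has connected $\ell$-adic monodromy groups. Hui proved that $A$ and $A'$ are isogenous if, for almost all $\p$, the integers $|A(\FF_\p)|$ and $|A'(\FF_\p)|$ have the same prime divisors in a fixed set of density one. We give a short proof. It uses Kummer theory and a trace computation in place of the theorems of Serre, Wintenberger and Larsen--Pink on Galois images and of Pink's theorem on Mumford--Tate pairs.
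\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $A$ be a non-zero abelian variety over a number field $K$. Each prime $\p$ of good reduction gives a Frobenius polynomial $P_{A,\p}(x)$, whose value at $1$ is the number of points $|A(\FF_\p)|$ of the reduction. By Faltings \cite{Fal}, these polynomials characterize the isogeny class of $A$. Hui \cite{Hui} showed that it is often enough to know which primes divide the numbers $|A(\FF_\p)|$.

For a set $\Lambda$ of rational primes and an integer $n\geq 1$, write $\rad_\Lambda(n)$ for the product of the primes in $\Lambda$ that divide $n$. Call $A$ \textbf{square-free} if it is isogenous over $K$ to a product of pairwise non-isogenous simple abelian varieties. As in \cite{Hui}, the condition $K_A^\conn=K$ means that the $\ell$-adic monodromy groups of $A$ are connected, see \S\ref{galrep}. Our purpose is to give a short proof of the main theorem of \cite{Hui}.

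\begin{theorem}[Hui]\label{main}
Let $A$ and $A'$ be square-free abelian varieties over a number field $K$, with $K_A^\conn=K$, and let $\Lambda$ be a set of rational primes of density $1$. If
\[
\rad_\Lambda|A(\FF_\p)|=\rad_\Lambda|A'(\FF_\p)|
\]
for a set of primes $\p$ of $K$ of density $1$, then $A$ and $A'$ are isogenous over $K$.
\end{theorem}

The argument treats one divisibility at a time, so it also gives \cite[Theorem 1.2]{Hui}, in the following form. Both theorems are proved in \S\ref{proofs}.

\begin{theorem}[Hui]\label{divides}
Let $A$ and $A'$ be non-zero abelian varieties over a number field $K$, with $K_A^\conn=K$, and let $\Lambda$ be a set of rational primes of density $1$. Suppose that
\begin{equation}\label{hyp}
\rad_\Lambda|A'(\FF_\p)|\ \text{ divides }\ \rad_\Lambda|A(\FF_\p)|
\end{equation}
for a set of primes $\p$ of $K$ of density $1$. Then $K_{A'}^\conn=K$, and every simple factor of $A'$ is isogenous over $K$ to a simple factor of $A$.
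\end{theorem}

\begin{remark}
Whether the connectedness assumption is needed is left open in \cite[Remarks 1.3]{Hui}. A variant of an example of Prasad, recorded in \cite{KL}, shows that it is. Let $E/\QQ$ be an elliptic curve with $\End(E_{\overline{\QQ}})=\ZZ$. Its quadratic twists $E,E_2,E_3,E_6$ are pairwise non-isogenous over $\QQ$, so $E\times E_2\times E_3$ and $E\times E_2\times E_6$ are square-free and not isogenous. Let $p>3$ be a prime of good reduction. If $2$ and $3$ are squares modulo $p$, both products reduce to the cube of $E_{\FF_p}$. Otherwise both reduce to products of copies of $E_{\FF_p}$ and of its quadratic twist, in which each of these two curves occurs. In either case the two point counts have the same prime divisors.
\end{remark}

\subsection{Earlier work}\label{previous}
For elliptic curves and abelian varieties fully of type GSp, results of this kind are due to Hall and Perucca \cite{HP}, Ratazzi \cite{Rat} and Perucca \cite{Per}; there $\Lambda$ need only be infinite. Like these authors and Hui, we use the Chebotarev density theorem to turn \eqref{hyp} into a statement about the eigenvalue $1$ on $\ell$-torsion points.

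The only proof of Theorem \ref{main} that we know of is Hui's, which has three parts. The first compares the roots of $P_{A,\p}$ and $P_{A',\p}$ over a finite extension of $K$. It rests on the description of the mod $\ell$ Galois images by Serre and Wintenberger, and on uniform point counts for subvarieties of tori. The second passes from common roots to common factors, using Pink's theorem that the monodromy groups form weak Mumford--Tate pairs and the classification of such pairs \cite{Pink}. The third descends to $K$, using a theorem of Larsen and Pink and the homotheties in the mod $\ell$ images. Khare and Larsen \cite{KL} later gave a brief proof of a statement close to the second part. It quotes Pink's result that the Tate module is minuscule \cite[Corollary 5.11]{Pink} and Serre's theorem on Frobenius tori.

We keep Hui's plan of going from roots to weights to homomorphisms, but use none of the results just listed. Besides textbook algebra and number theory, we need only the theorems of Weil, Chebotarev and Faltings recalled in \S\ref{galrep}.

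The methods that we substitute have precedents. The Kummer theory of \S\ref{radicals} is of the kind used by Schinzel \cite{Sch} for exponential congruences and by Corrales-Rodrig\'a\~nez and Schoof \cite{CS} for the support problem. Kowalski \cite{Kow} applied such ideas to Frobenius eigenvalues in order to compare torsion fields. The idea of proving that weights are minuscule by using Frobenius eigenvalues to exclude three-term progressions appears in Tankeev \cite[\S3]{Tan}. We carry it out in \S\ref{weights} by showing that a normalized trace is a bounded integer, a device familiar from the work of Serre and Ogus on ordinary primes (see \cite{Ogus} and \cite[\S7]{Pink}).

\subsection{Notation}
Density means Dirichlet density; a set of natural density $1$ also has Dirichlet density $1$. A prime of a number field has \textbf{degree one} if its norm is a prime number, and such primes have density $1$. We write $\Gal_K$ for the absolute Galois group of $K$ and $\mu_n$ for the group of $n$-th roots of unity. Characters are written multiplicatively.

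\subsection{Overview}
Standard facts are collected in \S\ref{background}. In \S\ref{radicals} we apply \eqref{hyp} to the powers of a single Frobenius element, and find that every root of $P_{A',\q}$ is a root of $P_{A,\q}$. This step needs no connectedness, so we never extend $K$ and no descent is required. In \S\ref{weights} we show that the weights of a Tate module contain no three-term progression. In \S\ref{proofs} we conclude that each highest weight for $A'$ is a highest weight for $A$, and apply Faltings' theorem.

\section{Background}\label{background}

\subsection{Galois representations}\label{galrep}
Let $A$ be an abelian variety over $K$ and $\ell$ a prime. The group $\Gal_K$ acts on $V(A):=T_\ell(A)\otimes_{\ZZ_\ell}\overline{\QQ}_\ell$. The \textbf{$\ell$-adic monodromy group} $G_{A,\ell}$ is the Zariski closure of its image in $\GL(V(A))$. We work over $\overline{\QQ}_\ell$, which does not affect connectedness, and identify algebraic groups with their groups of points.

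Let $\p\nmid\ell$ be a prime of good reduction, of norm $q$. The action is unramified at $\p$, the characteristic polynomial $P_{A,\p}(x)$ of $\Frob_\p$ lies in $\ZZ[x]$ and does not depend on $\ell$, and
\begin{equation}\label{count}
|A(\FF_\p)|=P_{A,\p}(1)\equiv\det(1-\Frob_\p\mid A[\ell])\pmod{\ell}.
\end{equation}
By Weil's theorem, every root $\alpha$ of $P_{A,\p}$ is a \textbf{$q$-Weil number}, i.e., an algebraic integer with absolute value $\sqrt q$ in every complex embedding. In particular, $q/\alpha=\overline{\alpha}$ is an algebraic integer.

By the Chebotarev density theorem, the Frobenius classes of the primes in a set of density $1$ cover the Galois group of every finite Galois extension of $K$. Their union is therefore Zariski dense in $G_{A,\ell}$.

\begin{theorem}[Faltings {\cite[Theorems 3 and 4]{Fal}}]\label{faltings}
For abelian varieties $A$ and $B$ over $K$, the representation $V(A)$ of $\Gal_K$ is semisimple, and $\Hom_K(B,A)\otimes\overline{\QQ}_\ell=\Hom_{\Gal_K}(V(B),V(A))$. In particular, the identity component of $G_{A,\ell}$ is reductive.
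\end{theorem}

\subsection{Reductive groups and weights}
Let $G$ be a connected reductive group over $\overline{\QQ}_\ell$, with a maximal torus $T$ and a choice of positive roots. The \textbf{weights} of a representation of $G$ are the characters of $T$ that occur in it. The following fact is standard.

\begin{lemma}\label{highest}
Let $U$ and $V$ be finite dimensional representations of $G$, with $U$ irreducible of highest weight $\omega$. Suppose that $\omega$ is a weight of $V$. Then either $V$ contains a copy of $U$, or there is a root $\theta$ such that $\omega\theta$ and $\omega\theta^{-1}$ are also weights of $V$.
\end{lemma}

\begin{proof}
Take a non-zero $v\in V$ of weight $\omega$. If all positive root vectors annihilate $v$, then $v$ is a highest weight vector and generates a copy of $U$. Otherwise $\omega\theta$ is a weight of $V$ for some positive root $\theta$. Since $\omega$ is dominant, $\langle\omega\theta,\theta^\vee\rangle=\langle\omega,\theta^\vee\rangle+2\geq 2$. By the representation theory of $\mathfrak{sl}_2$, the square of the lowering operator for $\theta$ is injective on the $\omega\theta$-weight space. So $\omega\theta^{-1}$ is a weight of $V$.
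\end{proof}

\section{Roots of Frobenius polynomials}\label{radicals}

In this section, $\Lambda$ is a set of rational primes of density $1$, and $A$ and $A'$ are non-zero abelian varieties over $K$ that satisfy \eqref{hyp} for all $\p$ in a set $S$ of density $1$. Nothing is assumed about their monodromy groups. We prove the following in \S\ref{pfroots}.

\begin{proposition}\label{roots}
If $A$ and $A'$ have good reduction at $\q$, then every root of $P_{A',\q}$ is a root of $P_{A,\q}$.
\end{proposition}

\subsection{Kummer theory}
The first lemma goes back to Chevalley \cite{Che}; we include a proof.

\begin{lemma}\label{chevalley}
Let $F$ be a number field containing $\mu_w$, where $4\mid w$, and let $M=w^k$ with $k\geq1$. If $x\in F^\times$ is an $M$-th power in $F(\mu_M)$, then it is an $M$-th power in $F$.
\end{lemma}

\begin{proof}
Recall that for $a\equiv1\pmod w$ and $j\geq1$, the integers $1+a+\dots+a^{j-1}$ and $j$ have the same valuation at each prime dividing $w$; at the prime $2$ this uses $4\mid w$. So $a$ has order $M/\gcd(M,a-1)$ modulo $M$. Taking $a=1+w$ shows that the classes congruent to $1$ modulo $w$ form a cyclic subgroup of $(\ZZ/M\ZZ)^\times$. Hence $\Gal(F(\mu_M)/F)$ is cyclic. Let $\sigma$ be a generator, acting on $\mu_M$ as the $a$-th power. Its order is $d=M/\gcd(M,a-1)$, so $\mu_d=\{\eta^{a-1}:\eta\in\mu_M\}$.

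Let $x=y^M$ with $y\in F(\mu_M)$. Then $\zeta:=\sigma(y)/y$ lies in $\mu_M$, and its norm $\zeta^{1+a+\dots+a^{d-1}}$ is $1$. Therefore $\zeta^d=1$, so $\zeta=\eta^{a-1}=\sigma(\eta)/\eta$ for some $\eta\in\mu_M$. Thus $y/\eta$ is an $M$-th root of $x$ in $F$.
\end{proof}

\begin{lemma}\label{kummer}
Let $\beta,\alpha_1,\dots,\alpha_m$ be $q$-Weil numbers with $\alpha_i\neq\beta$ for all $i$. Then there are a number field containing them, a prime $\lambda\nmid q$ of that field lying over some $\ell\in\Lambda$, and an integer $n\geq1$ such that
\[
\beta^n\equiv1\pmod\lambda\qquad\text{and}\qquad\alpha_i^n\not\equiv1\pmod\lambda\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Put $F=\QQ(\sqrt{-1},\beta,\alpha_1,\dots,\alpha_m)$, and let $\mu_w$ be its group of roots of unity. The group $\Gamma:=\mathcal{O}_F[1/q]^\times$ is finitely generated and contains $\beta$ and the $\alpha_i$. We first find a character of $\Gamma$ that is trivial on $\beta$ and on none of the $\alpha_i$, and then realize it as a power residue symbol.

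Let $I$ be the set of $i$ with $\alpha_i/\beta\notin\mu_w$. A relation $\alpha_i^a=\beta^b$ forces $a=b$, by taking absolute values. So for $i\in I$, the image of $\alpha_i$ in $\Gamma/\beta^\ZZ$ has infinite order. Hence there is a homomorphism $f\colon\Gamma\to\ZZ$ with $f(\beta)=0$ and $f(\alpha_i)\neq0$ for all $i\in I$. The group $D:=\bigcup_k\mu_{w^k}$ is divisible, so the projection $\mu_w\times\beta^\ZZ\to\mu_w$ extends to a homomorphism $\chi_0\colon\Gamma\to D$. For $\xi\in D$, put
\[
\chi(x):=\chi_0(x)\,\xi^{f(x)}.
\]
Then $\chi(\beta)=1$, and $\chi(\alpha_i)=\alpha_i/\beta\neq1$ for $i\notin I$. Choosing $\xi$ outside a finite set, we also have $\chi(\alpha_i)\neq1$ for $i\in I$.

Choose $M=w^k$, $k\geq 1$, with $\chi(\Gamma)\subseteq\mu_M$, and put $L=F(\mu_M)$. By Lemma \ref{chevalley},
\[
\Gamma\cap(L^\times)^M=\Gamma\cap(F^\times)^M=\Gamma^M\subseteq\ker\chi.
\]
Kummer theory thus gives $\tau\in\Gal(L(\Gamma^{1/M})/L)$ with $\tau(x^{1/M})=\chi(x)x^{1/M}$ for all $x\in\Gamma$. The degree one primes of $L$ that lie over $\Lambda$ have density $1$, so one of them, $\lambda\nmid qM$, has Frobenius element $\tau$. Let $\ell$ be its norm. The group $\mu_M$ injects into $\FF_\lambda^\times=\FF_\ell^\times$, so $n:=(\ell-1)/M$ is an integer. For $x\in\Gamma$ we have
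\[
x^n=(x^{1/M})^{\ell-1}\equiv\tau(x^{1/M})/x^{1/M}=\chi(x)\pmod\lambda.
\]
Hence $x^n\equiv1\pmod\lambda$ if and only if $\chi(x)=1$.
\end{proof}

\subsection{Proof of Proposition \ref{roots}}\label{pfroots}
Let $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_{m'}$ be the roots of $P_{A,\q}$ and $P_{A',\q}$, with multiplicity. Suppose that $\beta=\beta_1$ is not among the $\alpha_i$, and take $\lambda$, $\ell$ and $n$ from Lemma \ref{kummer}. Choose a prime $\p\in S$ of good reduction, $\p\nmid\ell$, whose Frobenius class in $\Gal(K(A[\ell],A'[\ell])/K)$ contains $\Frob_\q^n$. By \eqref{count},
\[
|A(\FF_\p)|\equiv\prod_i(1-\alpha_i^n)\not\equiv0\qquad\text{and}\qquad|A'(\FF_\p)|\equiv\prod_j(1-\beta_j^n)\equiv0\pmod\lambda.
\]
So $\ell\in\Lambda$ divides $|A'(\FF_\p)|$ but not $|A(\FF_\p)|$, contrary to \eqref{hyp}.\qed

\section{Frobenius eigenvalues and weights}\label{weights}

In this section, $A$ is any non-zero abelian variety over $K$ for which $G:=G_{A,\ell}$ is connected. Let $T$ be a maximal torus of $G$, and let $\Omega$ be the set of weights of $V(A)$. We prove the following in \S\ref{pfprog}.

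\begin{proposition}\label{prog}
There are no characters $\omega$ and $\theta\neq1$ of $T$ such that $\omega\theta^{-1}$, $\omega$ and $\omega\theta$ all lie in $\Omega$.
\end{proposition}

\subsection{Choosing a prime}

\begin{lemma}\label{generic}
Let $Z$ be a proper closed subset of $T$. Then there are a degree one prime $\p$ of good reduction and an element $t\in T\setminus Z$ whose characteristic polynomial on $V(A)$ is $P_{A,\p}$.
\end{lemma}

\begin{proof}
Let $c\colon G\to\mathbb{A}^{2\dim A}$ send an element to its characteristic polynomial, and let $Y$ be the Zariski closure of $c(Z)$. Since $T$ is diagonalizable, $c|_T$ has finite fibres. As $\dim Y\leq\dim Z<\dim T$, it follows that $c(T)\not\subseteq Y$. The open set $G\setminus c^{-1}(Y)$ is therefore non-empty, and it contains a Frobenius element of some degree one prime $\p\nmid\ell$ of good reduction. Since $G$ is connected, the semisimple part of this element is conjugate to some $t\in T$. Then $c(t)=P_{A,\p}\notin Y$, so $t\notin Z$.
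\end{proof}

\subsection{Proof of Proposition \ref{prog}}\label{pfprog}
Let $R$ be the finite set of characters $\omega_1/\omega_2$ with $\omega_1,\omega_2\in\Omega$ distinct. Let $Z$ be the set of $t\in T$ that satisfy one of the finitely many equations
\begin{equation}\label{trace}
\sum_{\psi\in\Sigma}\psi(t)=k,\qquad\text{where }\ \emptyset\neq\Sigma\subseteq R,\quad k\in\ZZ,\quad|k|\leq|R|.
\end{equation}
None of them holds identically, by the linear independence of characters. Since $T$ is irreducible, $Z\neq T$. Take $\p$ and $t\notin Z$ from Lemma \ref{generic}, and let the prime number $p$ be the norm of $\p$. The roots of $P_{A,\p}$ are the values at $t$ of the weights in $\Omega$.

Suppose that $\omega\theta^{-1},\omega,\omega\theta\in\Omega$ with $\theta\neq1$, and put $u=\theta(t)$. We have $\theta\in R$, so $u$ is a ratio of two roots of $P_{A,\p}$. Also $u\neq1$, since $t$ does not satisfy \eqref{trace} with $\Sigma=\{\theta\}$ and $k=1$. The distinct conjugates $u_1,\dots,u_s$ of $u$ over $\QQ$ share these two properties, so $u_j=\psi_j(t)$ for distinct $\psi_1,\dots,\psi_s\in R$. By Weil's theorem each $u_j$ has complex absolute value $1$. Hence
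\[
k:=u_1+\dots+u_s=\psi_1(t)+\dots+\psi_s(t)
\]
is a rational number with $|k|\leq s\leq|R|$.

Now $u^2=\alpha/\alpha'$ for the roots $\alpha=(\omega\theta)(t)$ and $\alpha'=(\omega\theta^{-1})(t)$, so $pu^2=\alpha\cdot(p/\alpha')$ is an algebraic integer. Then so is each $\sqrt p\,u_j$, and so is their sum $\sqrt p\,k$. Thus $pk^2\in\ZZ$, and since $p$ is prime this forces $k\in\ZZ$. Hence $t$ satisfies one of the equations \eqref{trace}, a contradiction.\qed

\section{Proofs of Theorems \ref{main} and \ref{divides}}\label{proofs}

\subsection{Proof of Theorem \ref{divides}}
Fix any prime $\ell$. Put $V=V(A)$, $V'=V(A')$ and $G=G_{A\times A',\ell}\subseteq\GL(V)\times\GL(V')$. The two projections map $G$ onto $G_{A,\ell}$ and $G_{A',\ell}$. We claim that for every $g\in G$,
\begin{equation}\label{spec}
\text{each eigenvalue of $g$ on $V'$ is an eigenvalue of $g$ on $V$.}
\end{equation}
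Indeed, if $c_g(x)$ is the characteristic polynomial of $g|_V$, then \eqref{spec} says that $c_g(g|_{V'})^{\dim V'}=0$. This is a Zariski closed condition on $g$. It holds for the Frobenius elements by Proposition \ref{roots}, and these are dense in $G$.

By \eqref{spec}, every element of the kernel of $G\to G_{A,\ell}$ is unipotent. In characteristic $0$, an algebraic group of unipotent matrices is connected. Since $G_{A,\ell}$ is connected by assumption, $G$ is connected, and so is its quotient $G_{A',\ell}$. This proves that $K_{A'}^\conn=K$.

By Theorem \ref{faltings}, $G$ is reductive. Fix a maximal torus $T$ and a set of positive roots. Let $B$ be a simple abelian subvariety of $A'$, and let $U\subseteq V(B)\subseteq V'$ be an irreducible subrepresentation of $G$, with highest weight $\omega$. By \eqref{spec}, $T$ is the union of the closed sets $\{t:\omega(t)=\nu(t)\}$, where $\nu$ runs over the weights of $V$. Since $T$ is irreducible, $\omega$ is a weight of $V$.

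Proposition \ref{prog}, applied to $A\times A'$, excludes the second alternative in Lemma \ref{highest}. So $V$ contains a copy of $U$. As $U$ is a direct summand of $V(B)$, Theorem \ref{faltings} gives $\Hom_K(B,A)\neq0$. Since $B$ is simple, it is isogenous over $K$ to a simple factor of $A$.\qed

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{divides}, every simple factor of $A'$ occurs in $A$ up to isogeny, and $K_{A'}^\conn=K$. We may therefore apply Theorem \ref{divides} again with $A$ and $A'$ exchanged. So $A$ and $A'$ have the same simple factors up to isogeny over $K$. Both are square-free, so they are isogenous over $K$.\qed

\end{document}
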